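\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title{Osculating spaces that meet a curve again}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the general osculating $k$-space of a complex curve in $\bP^n$, $k\le n-2$, contains a second point of the curve. For $k=1$ this is Terracini's problem. We prove that it never does if the curve is unramified up to order $k$. In codimension two this is optimal in every dimension: for each $n\ge3$ we construct a curve of genus one, unramified up to order $n-3$, whose general osculating $(n-2)$-space meets it again. For $n\ge 2k+1$ we give criteria that allow ramification. We also disprove two conjectures of Bolognesi and Pirola by means of smooth rational curves.
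\end{abstract}

\section*{Introduction}

Throughout, $C$ is a smooth connected projective curve of genus $g$ over $\bC$, and
$$\phi:C\to\bP^n,\qquad n\ge3,$$
maps $C$ birationally onto a nondegenerate curve of degree $d$. Terracini \cite{Te} asked whether the general tangent line of $\phi(C)$ can contain a second point of $\phi(C)$. Kaji \cite{K1} showed that it cannot when $\phi$ is unramified. Bolognesi and Pirola \cite[Theorem 0.3]{BP} treated \emph{locally toric} space curves, those whose vanishing orders are coprime at every point; see also \cite{K2}. In positive characteristic there are examples in which the second point is given by an automorphism \cite{EH,Fu}.

Less is known about higher osculating spaces. Gonz\'alez and Mallavibarrena \cite{GM} announced the analogue of Kaji's theorem for all smooth curves, but their computation is questioned in \cite{BP}. Theorem 0.5 of \cite{BP} deals with osculating $(n-2)$-spaces when $g\le1$, under an arithmetic condition on the orders and, for $g=1$, an unramifiedness hypothesis. Conjecture 1.2 of \cite{BP} predicts that the arithmetic condition always holds. There are partial results on it by Corvaja and Zannier, in the appendix to \cite{BP}, and by Amoroso, Sombra and Zannier \cite{ASZ}.

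Let $0=a_0(P)<\dots<a_n(P)$ be the orders of vanishing of hyperplanes at $P\in C$. The osculating $k$-space $O^k_P$ is the intersection of the hyperplanes of order greater than $a_k(P)$.

\begin{definition}
We call $\phi$ \emph{$k$-unramified} if $a_k(P)=k$ for all $P$. We call it \emph{$k$-degenerate} if, for general $P$, the space $O^k_P$ contains a point of $\phi(C)$ other than $\phi(P)$.
\end{definition}

Our main result determines, in every dimension, the order of unramifiedness needed to exclude $(n-2)$-degeneracy.

\begin{theorem}\label{main}
Let $n\ge 3$.
\begin{enumerate}
\item[(i)] If $1\le k\le n-2$ and $\phi$ is $k$-unramified, then $\phi$ is not $k$-degenerate.
\item[(ii)] There is a curve $C$ of genus one with a morphism $\phi:C\to\bP^n$ as above that is $(n-3)$-unramified and $(n-2)$-degenerate. The second point is given by a translation of $C$.
\end{enumerate}
\end{theorem}

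Part (i) needs no hypothesis on the genus and no arithmetic condition. Part (ii) shows that Terracini's phenomenon occurs in every $\bP^n$. For $n\ge4$ it occurs on curves all of whose branches are smooth, which is impossible for tangent lines.

When $n\ge2k+1$ we can allow ramification. Put
$$\rho_k=\sum_{P\in C}(a_k(P)-k),\qquad \delta(P)=\gcd(a_1(P),\dots,a_n(P)).$$
Call a pair $P\ne Q$ \emph{$k$-linked} if $\phi(Q)\in O^{k-1}_P$ and $O^1_Q\subset O^{k+1}_P$. An injective $\phi$ has no $1$-linked pair.

\begin{theorem}\label{ram}
Let $k\geq1$ and $n\ge2k+1$. Then $\phi$ is not $k$-degenerate in either of the following cases.
\begin{enumerate}
\item[(a)] $\rho_j\le j(2g-2)$ for $1\le j\le k$.
\item[(b)] Either $g=0$ or there is no $k$-linked pair, and $k\,\delta(P)<n$ for all $P$. If $k=1$, it suffices that $\delta(P)\le n$ in place of the last inequality.
\end{enumerate}
\end{theorem}

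For tangent lines, (a) places no condition on the type of the singularities, and (b) relaxes the locally toric condition $\delta(P)=1$ to $\delta(P)\le n$.

\begin{remark}\label{gap}
The condition on linked pairs has no counterpart in \cite[Theorem 0.3]{BP}. However, the proof there (Proposition 2.7) passes from $\phi(P)=\phi(Q)$ to $P=Q$, in order to conclude that the tangential correspondence meets the diagonal. This is justified for injective $\phi$. It fails for the space curve of Theorem \ref{main}(ii), where the correspondence is the graph of a nonzero translation.
\end{remark}

Finally, smoothness alone is not enough in higher order.

\begin{theorem}\label{mono}
For $n=5$, and for $n=s^2-2$ with $s\ge3$, there are smooth rational monomial curves in $\bP^n$ that are $(n-2)$-degenerate.
\end{theorem}

This disproves \cite[Conjecture 1.2]{BP}, and also the statement for arbitrary smooth curves in the abstract of \cite{GM}. The case $n=5$, $k=3$ shows that $2k+1$ cannot be replaced by $2k-1$ in Theorem \ref{ram}(b).

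Section \ref{s1} contains two lemmas on the equation $z^x=h(x)$ and the proof of Theorem \ref{mono}. Section \ref{s2} extends Kaji's reduction to all orders. In Section \ref{s3} we deduce Theorems \ref{main}(i) and \ref{ram} and say what remains open. Section \ref{s4} proves Theorem \ref{main}(ii), by lifting a solution of an exponential equation modulo $p$ to a Tate curve.

\section{Exponential equations}\label{s1}

\subsection{Two elementary lemmas}

The first lemma is the argument of \cite[Lemma 1.1]{BP}, also found by Elkies, applied in any degree.

\begin{lemma}\label{rolle}
Let $z\in\bC^*$ and let $h\in\bC[x]$ have degree at most $k$. If $z^x=h(x)$ for $2k+2$ integers $x$, then $h$ is constant.
\end{lemma}

\begin{proof}
The real function $|z|^{2x}-|h(x)|^2$ has $2k+2$ zeros. So its derivative of order $2k+1$, which is $(2\log|z|)^{2k+1}|z|^{2x}$, has a zero, and $|z|=1$. The polynomial $1-|h(x)|^2$ then has more zeros than its degree allows, so it vanishes and $h$ is constant.
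\end{proof}

The second rests on the Enestr\"om--Kakeya argument, which Kaji used for $k=1$. The polynomial of degree at most $k$ that agrees with $z^x$ at $x=0,\dots,k$ is $T_z(x)=\sum_{i\le k}\binom xi(z-1)^i$. Pascal's rule gives
\begin{equation}\label{pascal}
T_z(x+1)=z\,T_z(x)-(z-1)^{k+1}\binom xk.
\end{equation}

\begin{lemma}\label{kakeya}
Let $k\ge1$ and $z\ne0,1$. Then $T_z(x)=z^x$ for at most one integer $x>k$.
\end{lemma}

\begin{proof}
Suppose $k<a<b$ are two solutions. Divide (\ref{pascal}) by $z^{x+1}$ and sum. This shows that $\sum\binom xk z^{-x}$ vanishes both over $k\le x<a$ and over $a\le x<b$. Write the terms as $c_x\varepsilon^x$ with $c_x>0$ and $|\varepsilon|=1$. The ratios $c_{x+1}/c_x$ strictly decrease. Hence $c_x$ is strictly increasing on the first range or strictly decreasing on the second.

After reindexing, and possibly inverting $\varepsilon$, we get $\sum_{i=0}^mc_i\varepsilon^i=0$ with $c_0>\dots>c_m>0$. Multiplication by $1-\varepsilon$ gives
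$$c_0=\sum_{i=1}^m(c_{i-1}-c_i)\varepsilon^i+c_m\varepsilon^{m+1}.$$
This is an equality in the triangle inequality, so $\varepsilon=1$. But then the sum is positive.
\end{proof}

\subsection{Monomial curves}

Let $A\subset\{0,\dots,d\}$ have $n+1$ elements and contain $0,1,d-1,d$. Then $t\mapsto(t^a)_{a\in A}$ embeds $\bP^1$ in $\bP^n$. For $t\neq0,\infty$, the space $O^k_t$ is spanned by the vectors $(a^it^a)_{a\in A}$ with $i\le k$. So it contains the point of parameter $zt$ exactly when $z^a$ agrees on $A$ with a polynomial of degree at most $k$.

\begin{proof}[Proof of Theorem \ref{mono}]
For $n=5$, take $m\ge4$ with $m\equiv1\pmod 3$, and
$$A=\{0,\ m+2,\ 2m+1\}\cup\{1,\ m,\ 2m+2\}.$$
The cubic $x(x-m-2)(x-2m-1)$ vanishes on the first triple and equals $2m(m+1)$ on the second. The triples lie in the classes $0$ and $1$ modulo $3$. So for $z=e^{2\pi i/3}$ the function $z^a$ agrees on $A$ with a cubic.

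Now let $d=s^2$, and let $A$ be $\{0,\dots,d\}$ with the two integers $(d\pm s)/2$ removed. Put $\Pi(x)=\prod_{a\in A}(x-a)$. A function $f$ on $A$ agrees with a polynomial of degree at most $n-2$ if and only if $\sum_A f(a)(2a-d)^i/\Pi'(a)=0$ for $i=0,1$. Up to a constant factor, $1/\Pi'(a)$ is $(-1)^a\binom da((2a-d)^2-d)$. For $f(a)=(-1)^a$ the conditions therefore read
$$\sum_{a=0}^d\binom da\bigl((2a-d)^2-d\bigr)(2a-d)^i=0,\qquad i=0,1.$$
The first is the formula for the variance of the binomial distribution. The second holds by symmetry.
\end{proof}

The simplest example is $(1:t:t^4:t^6:t^9:t^{10})$ in $\bP^5$.

\section{Kaji's reduction in higher order}\label{s2}

The spaces $O^j_P$ are the projectivized fibres of a subbundle $E_j$, of rank $j+1$, of the trivial bundle. Generically $E_j$ is spanned by a local lift of $\phi$ and its first $j$ derivatives. The Pl\"ucker formulas give
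\begin{equation}\label{pl}
\deg E_0=-d,\qquad \deg(E_j/E_{j-1})=-d-j(2g-2)+\rho_j .
\end{equation}

In this section we assume that $\phi$ is $k$-degenerate, with $k\le n-2$ \emph{minimal}. Then $k\ge1$. The locus $\{(P,Q):\phi(Q)\in O^k_P\}$ has a one-dimensional component, other than the diagonal, that dominates the first factor. It dominates the second as well. Indeed, for fixed $Q$ the hyperplanes through $\phi(Q)$ have orders $0,\dots,n-1$ at a general $P$, so $\phi(Q)\notin O^k_P$.

Let $X$ be the normalization of this component, with projections $\pi_1,\pi_2:X\to C$ of degrees $d_1,d_2$. Thus $\pi_2^*E_0\subset\pi_1^*E_k$ and $\pi_2^*E_0\not\subset\pi_1^*E_{k-1}$. A \emph{fixed point} is a point $x\in X$ with $\pi_1(x)=\pi_2(x)$.

\subsection{Fixed points}

Put $t=s^e$, and let $\theta=t\,d/dt$ act on $\bC((s))$.

\begin{lemma}\label{formal}
Let $u\in\bC[[s]]$ have finite order $\mu>0$, and let $\lambda_0,\dots,\lambda_m\in\bC((s))$. The space of $f\in\bC[[t]]$ with $f(t\exp u)=\sum_{i\le m}\lambda_i\theta^if$ has dimension at most $m+1$. If equality holds, then $\ord_s(\lambda_i-u^i/i!)\ge(m+1)\mu$ for all $i\le m$.
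\end{lemma}

\begin{proof}
By Taylor's formula the equation is $\sum_{i\ge0}c_i\theta^if=0$, where $c_i=u^i/i!-\lambda_i$ and $\lambda_i=0$ for $i>m$. The minimum of the orders of the $c_i$ is attained only for $i\le m+1$. So the terms of lowest order define a nonzero polynomial of degree at most $m+1$, which vanishes at $\ord_tf$ for every solution $f\neq0$. If its degree is $m+1$, the minimum is $(m+1)\mu$.
\end{proof}

\begin{proposition}\label{local}
Let $x$ be a fixed point over $P$, let $t$ be a local coordinate at $P$, and put $t_i=t\circ\pi_i$. Then $t_2/t_1$ has a value $z\neq0,1,\infty$ at $x$. There is a polynomial $h$ of degree at most $k$ with $z^a=h(a)$ for all orders $a$ at $P$.

If $n\ge2k+1$, then $z$ is a root of unity. Its order $N$ divides $\delta(P)$ and satisfies $n\le kN$. If $k=1$, then $n<N$.
\end{proposition}

\begin{proof}
Choose a coordinate $s$ at $x$ with $t_1=s^e$, and write $t_2=zs^{e'}+\cdots$ with $z\ne0$. Regard the linear system as a space $V\subset\bC[[t]]$ of dimension $n+1$. There is an operator $\mathsf P=\sum_{i\le k}\lambda_i\theta^i$, with $\lambda_i\in\bC((s))$ and $\lambda_k\ne0$, such that
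$$f(t_2)=\mathsf Pf(t_1)\qquad (f\in V).$$
Let $w$ be the least order of the $\lambda_i$. The coefficients of $s^w$ define a polynomial $h\neq0$ of degree at most $k$. For $f=t^a+\cdots$ the equation reads
$$z^as^{e'a}+\cdots=h(a)s^{w+ea}+\cdots.$$
At least two orders have $h(a)\ne0$, so $e'=e$ and $w=0$. Hence $z^a=h(a)$ for all orders. As $t_2\neq t_1$ and $\dim V>k+1$, Lemma \ref{formal} excludes $z=1$.

Let $n\ge2k+1$. Lemma \ref{rolle} gives $h=1$, so $N$ exists and divides $\delta(P)$. Let $S$ be the substitution $s\mapsto t_2^{1/e}=\xi s+\cdots$, where $|\xi|=1$. On $V$ we have $S=\mathsf P$. Hence, on $V$,
$$S^N=\mathsf Q:=\mathsf P_{N-1}\cdots\mathsf P_0,\qquad \mathsf P_i=S^i\mathsf PS^{-i}.$$
The operator $\mathsf Q$ has order $kN$, and $S^N(t_1)=t_1\exp u$ with $u(0)=0$. If $u=0$, then $\mathsf Q-1$ kills $V$ and $n<kN$. Otherwise Lemma \ref{formal} gives $n\le kN$.

It remains to exclude $k=1$, $n=N$, $u=cs^\mu+\cdots$ with $c\neq0$. Give $s^a\theta^i$ the weight $a-i\mu$. Commutators raise the weight, so parts of lowest weight multiply as polynomials in commuting variables $s^{\pm1}$ and $y=s^\mu\theta$. Conjugation by $S$ acts on them by $s\mapsto\xi s$, $y\mapsto\xi^\mu y$. By Lemma \ref{formal}, the lowest part of $\mathsf Q$ is $\sum_{i\le N}(cy)^i/i!$. Since $\mathsf P$ has order one, all roots of $\sum_{i\le N}y^i/i!$ must have the same modulus $\varrho$. Their sum is $-N$ and the sum of their inverses is $-1$, so $\varrho^2=N$. Their product gives $\varrho^N=N!$. But $N!^2>N^N$ for $N\ge3$.
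\end{proof}

\subsection{The global argument}

The next lemma is a form of the holomorphic Lefschetz formula.

\begin{lemma}\label{bal}
If $|z|=1$ at every fixed point, then $d_1=d_2$.
\end{lemma}

\begin{proof}
Fix a volume form $\omega$ of mass one on $C$, and let $\mathcal G$ be its symmetric Green function \cite[Ch.~II]{La}. Thus $\mathcal G-\log|t_1-t_2|^2$ is smooth near the diagonal, and off the diagonal $dd^c\mathcal G=-\omega$ in each variable separately. Let $\eta$ be the difference of the partial $d^c$-derivatives of $\mathcal G$ in the first and second variables. The mixed terms of type $(1,1)$ in $d\eta$ cancel. So on $X$, away from the fixed points, $d\eta=\pi_2^*\omega-\pi_1^*\omega$.

Near a fixed point, $\eta$ differs by a smooth form from
$$\frac1{2\pi}\,\mathrm{Im}\,\frac{dt_1+dt_2}{t_1-t_2}.$$
Its integral over a shrinking circle tends to $e\,\mathrm{Re}\frac{1+z}{1-z}=0$. Stokes' theorem gives $d_2-d_1=0$.
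\end{proof}

The following extends Kaji's splitting argument.

\begin{proposition}\label{global}
We have $d_2d>d_1\bigl(d+k(2g-2)-\rho_k\bigr)$. Moreover, $X$ has a fixed point or $\phi$ has a $k$-linked pair.
\end{proposition}

\begin{proof}
The map $\pi_2^*E_0\to\pi_1^*(E_k/E_{k-1})$ is nonzero. Suppose it vanishes nowhere. Then $\pi_1^*E_k=\pi_1^*E_{k-1}\oplus\pi_2^*E_0$. Differentiation maps $\pi_1^*E_{k-1}$ to $\pi_1^*E_k\otimes\Omega^1_X$. Projecting to the first summand, we get a holomorphic connection on $\pi_1^*E_{k-1}$, so $\deg E_{k-1}=0$. This is false, since $E_{k-1}$ is a nonconstant subbundle of a trivial bundle.

So the map has a zero $x$, and (\ref{pl}) gives the inequality. Put $P=\pi_1(x)$ and $Q=\pi_2(x)$. Then $\phi(Q)\in O_P^{k-1}$. Differentiation gives $\pi_2^*E_1\subset\pi_1^*E_{k+1}$ generically, hence everywhere. So $P=Q$, or the pair is $k$-linked.
\end{proof}

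\section{Applications and open problems}\label{s3}

\subsection{Curves that are not degenerate}

The hypotheses of Theorems \ref{main}(i) and \ref{ram} persist when $k$ is lowered. So in both proofs we may suppose that $\phi$ is $k$-degenerate with $k$ minimal. If $g=0$, then $X$ has a fixed point, because the diagonal of $\bP^1\times\bP^1$ is ample.

\begin{proof}[Proof of Theorem \ref{main}(i)]
At every point the orders are $0,\dots,k$ and at least two more. By Proposition \ref{local} and Lemma \ref{kakeya} there is no fixed point. Hence $g\ge1$, and $d_1=d_2$ by Lemma \ref{bal}. Proposition \ref{global} now gives $0=\rho_k>k(2g-2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ram}]
Proposition \ref{local} and Lemma \ref{bal} give $d_1=d_2$. Proposition \ref{global} then gives $\rho_k>k(2g-2)$, which contradicts (a). In case (b) there is a fixed point, over some $P$. Proposition \ref{local} gives $n\le k\,\delta(P)$, and $n<\delta(P)$ if $k=1$. This contradicts (b).
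\end{proof}

\subsection{Two osculating points, and further questions}

On an $(n-2)$-degenerate curve, differentiation gives $O^1_Q\subset O^{n-1}_P$ for infinitely many pairs $P\neq Q$. So infinitely many hyperplane sections contain a divisor $nP+2Q$. The curves of Theorem \ref{mono} are smooth of degree at least $n+2$. They therefore also disprove the conjecture called the Two Osculating Points Problem in \cite[\S3.2]{BP}.

Several questions are not settled here. We do not know whether the general tangent line of a curve in $\bP^n$ can meet it again when $n\ge4$. We have not shown that the immersions of Theorem \ref{main}(ii), for $n\ge4$, are injective, nor decided whether the curve for $n=3$ is locally toric. Conjecture 1.2 of \cite{BP} remains open for $n=4$.

\section{Elliptic curves in every dimension}\label{s4}

We now prove Theorem \ref{main}(ii). Put $k=n-2$ and $r=n+1=k+3$. We look for a vector $F$ of $r$ theta functions on a Tate curve with parameter $q$, such that $F(zx)$ is a combination of $F(x)$ and its first $k$ derivatives. At $q=0$ the conditions become $z^b=G(b)$ for $r$ integers $b$, with $\deg G\le k$. We solve these equations modulo a large prime $p$, and lift the solution to one with $q\ne0$.

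\subsection{A truncated binomial series}

Fix a prime $\ell$, sufficiently large in terms of $k$, and a primitive $\ell$-th root of unity $\zeta$. Put $u=\zeta-1$ and $T=T_\zeta$. Let $\cR$ be the finite set of all roots of the polynomials $T(x)-\zeta^m$, $m\in\bZ$. Embed $\overline\bQ$ in $\overline\bQ_\ell$, and normalize the valuation so that $u$ has valuation $1$ and $\ell$ has valuation $\ell-1$.

\begin{lemma}\label{indep}
Each $T(x)-\zeta^m$ has exactly one $\ell$-integral root $\alpha_m$. It is simple, it equals $m$ for $0\le m\le k$, and
\begin{equation}\label{first}
\alpha_m\equiv m+\binom m{k+1}u^k\pmod{u^{k+1}}.
\end{equation}
The numbers $1,\alpha_{k+1},\alpha_{k+2}$ are linearly independent over $\bQ$. The only elements of $\cR$ in their $\bQ$-span are $\alpha_0,\dots,\alpha_{k+2}$.
\end{lemma}

\begin{proof}
We have $(T(x)-\zeta^m)/u\equiv x-m\pmod u$. This gives the simple root $\alpha_m\in\bZ_\ell[\zeta]$, and $\alpha_m=m$ for $0\le m\le k$. Also $T(y/u)-\zeta^m\equiv\sum_{i=1}^ky^i/i!\pmod u$, so the other $k-1$ roots have valuation $-1$.

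Put $\varepsilon_m=\alpha_m-m$. Then
$$T(m+\varepsilon_m)-T(m)=\sum_{i>k}\binom miu^i .$$
Here $T'(m)/u$ is a unit. The nonlinear part of the left side is divisible by $u^2\varepsilon_m^2$, and is absent if $k=1$. Dividing by $T'(m)$, we get
$$\varepsilon_m\equiv\binom m{k+1}u^k\bigl(1+h_1(m)u+h_2(m)u^2\bigr)\pmod{u^{k+3}},$$
where $h_i\in\bQ[m]$ has degree at most $i$ and depends only on $k$. The coefficient of $m^i$ in $h_i$ is the coefficient of $y^i$ in
$$\Bigl(1+\frac y{k+2}+\frac{y^2}{(k+2)(k+3)}\Bigr)\Big/\sum_{j<k}\frac{y^j}{j!}.$$
For $i=1,2$ these are $\frac13,\frac1{12}$ if $k=1$, are $-\frac34,\frac45$ if $k=2$, and are $-\frac{k+1}{k+2},\frac{k+1}{2(k+3)}$ if $k\ge3$. None is zero.

By Vandermonde's determinant, $1$ and any three of $\varepsilon_{k+1},\dots,\varepsilon_{\ell-1}$ are therefore independent in $\bZ_\ell[\zeta]/(u^{k+3})=\mathbb F_\ell[u]/(u^{k+3})$. So they are independent over $\bQ$. It follows too that a nonzero element of the span of $1,\alpha_{k+1},\alpha_{k+2}$ has valuation congruent to one of $0,\dots,k+2$ modulo $\ell-1$. This excludes the roots of valuation $-1$.
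\end{proof}

From now on $j$ runs over $0,\dots,r-1$. Put $\Pi(x)=\prod_j(x-\alpha_j)$ and
$$\cL(v_j)=\sum_j\frac{v_j}{\Pi'(\alpha_j)}.$$
The functional $\cL$ kills the vectors $(\alpha_j^i)_j$ for $i\le k+1$, and these span its kernel. For integers $i,i'$ and a variable $t$, put
$$f_j(i,i')=\zeta^{j+i+i'r}-T(\alpha_j+i+i't),$$
and define
\begin{equation}\label{psi}
\Psi_j(t)=-[\,j\ge k\,]\,\frac{f_j(-1,-1)f_j(1,0)}{f_j(0,-1)}
-[\,j=0\text{ or }j>k\,]\,\frac{f_j(1,1)f_j(-1,0)}{f_j(0,1)} .
\end{equation}
Here a bracket is $1$ if its condition holds and $0$ otherwise.

\begin{lemma}\label{H}
The rational function $H(t)=\cL(\Psi_j(t))$ is not zero.
\end{lemma}

\begin{proof}
We show that $t_0=\alpha_{k+1+r}-\alpha_{k+1}$ is a pole. The denominator $f_{k+1}(0,1)$ vanishes at $t_0$. By (\ref{pascal}), the two factors of its numerator are there
$$u^{k+1}\binom{\alpha_{k+1+r}}k\quad\text{and}\quad-\zeta^{-1}u^{k+1}\binom{\alpha_{k+1}-1}k,$$
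and these are nonzero by (\ref{first}).

Suppose a denominator $f_j(0,\pm1)$ occurring in (\ref{psi}) vanishes at $t_0$. Since $t_0$ is $\ell$-integral, $\alpha_j\pm t_0=\alpha_{j\pm r}$. By (\ref{first}), and because $\ell$ is large, we get an equality of integers
$$\pm\left(\binom{j\pm r}{k+1}-\binom j{k+1}\right)=\binom{2k+4}{k+1}-1.$$
With the plus sign, the left side is strictly increasing in $j\geq0$, so $j=k+1$. With the minus sign, $j\in\{k,k+1,k+2\}$. The left side is then at most $k+2+\binom{k+3}2$, which is less than the right side. So exactly one term of $H$ has a pole at $t_0$.
\end{proof}

\subsection{The choice of the exponents}

Let $K$ be a number field, of degree $\nu$, containing $\zeta$ and $\cR$. Let $p$ be a large prime that splits completely in $K$, and fix an embedding $K\subset\bQ_p$. We take $p$ so large that the finitely many nonzero elements of $K$ that occur below, and do not depend on $p$, are $p$-adic units. Implied constants are independent of $p$.

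\begin{lemma}\label{expo}
There are integers $D,b_0,\dots,b_{r-1}$, with $p\nmid D$, that have the following properties. Here $\Phi_0(N)=\zeta^N-T(N/D)$.
\begin{enumerate}
\item[(1)] $D\equiv1$ and $b_j\equiv j\pmod{r\ell}$, and $b_j\equiv D\alpha_j\pmod p$. Moreover $b_j=jD$ for $j\le k$, and $0<b_{k+1},b_{k+2}<D$.
\item[(2)] For integers $|N|\le(k+1)D+r$, we have $\Phi_0(N)\equiv0\pmod p$ if and only if $N$ is one of the $b_j$.
\item[(3)] $H(r/D)$ is a $p$-adic unit.
\item[(4)] $\cL\bigl(T'(\alpha_j)(b_j-D\alpha_j)\bigr)\not\equiv0\pmod{p^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a lattice $\cN\subset K$ of rank $\nu$ whose basis begins with $1,\alpha_{k+1},\alpha_{k+2}$. Fix an integer $N_0>0$ with $N_0\cR\subset\cN$. Put
$$\Lambda=\{f\in\Hom(\cN,\bZ): f(\beta)\equiv f(1)\beta\!\!\pmod p\ \text{ for all }\beta\in\cN\}.$$
The dual lattice is $p^{-1}(\cN\cap p\bZ_p)$. A nonzero element of $\cN\cap p\bZ_p$ has norm with bounded denominator and numerator divisible by $p$, so its length is $\gg p^{1/\nu}$. By the transference theorem \cite[Ch.~VIII]{Ca}, the last successive minimum of a lattice times the first minimum of its dual is at most $\nu!$. Hence $\Lambda$ is generated by vectors of length $O(p^{1-1/\nu})$, and every real linear form on $\cN$ lies within $O(p^{1-1/\nu})$ of $\Lambda$.

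By Lemma \ref{indep} there is a real linear form $\psi$ that vanishes on $1,\alpha_{k+1},\alpha_{k+2}$ and satisfies $0<|\psi(N_0\beta)|<1/2$ for all $\beta\in\cR$ other than $\alpha_0,\dots,\alpha_{r-1}$. Let $\psi'$ be a real linear form with values $2,1,1$ on $1,\alpha_{k+1},\alpha_{k+2}$. Since $\Lambda\supset p\Hom(\cN,\bZ)$, some coset of $r\ell\Lambda$ in $\Lambda$ consists of forms with $f(\alpha_j)\equiv j\pmod{r\ell}$ for all $j$. This coset contains a form
\begin{equation}\label{target}
f=p\psi+\frac p{\log p}\,\psi'+O(p^{1-1/\nu}).
\end{equation}
For any such $f$, put $D=f(1)$ and $b_j=f(\alpha_j)$. Then $0<D=o(p)$ and (1) holds.

By (1), $\Phi_0(b_j)\equiv0\pmod p$. Conversely, let $\Phi_0(N)\equiv0$ with $N=O(D)$. Then $N\equiv D\beta$ for some $\beta\in\cR$, so $f(N_0\beta)\equiv N_0N\pmod p$. By (\ref{target}) and the choice of $\psi$, this forces $\beta=\alpha_j$ for some $j$. Then $N\equiv b_j$, and so $N=b_j$. This proves (2).

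The expression in (4) is an additive function $\gamma:\Lambda\to p\bZ_p/p^2\bZ_p$. It is nonzero on $p$ times the dual basis vector of $\alpha_{k+1}$, because $T'(\alpha_{k+1})\ne0$. So $\gamma(e)\neq0$ for some $e\in\Lambda$ of length $O(p^{1-1/\nu})$. Also $e(1)\not\equiv0\pmod p$, since otherwise $e$ would be a nonzero multiple of $p$ in $\Hom(\cN,\bZ)$.

Consider the forms $f+mr\ell e$ with $m$ in a bounded range. They all satisfy (1) and (2), and they have distinct values of $\gamma$ and of $D$ modulo $p$. At most one fails (4). The denominators in (\ref{psi}) at $t=r/D$ are congruent to $\Phi_0(b_j\pm r)$, so they are units by (2). By Lemma \ref{H}, the numerator of $H$ has a bounded number of roots modulo $p$. So only a bounded number of these forms fail (3), and one of the others will do.
\end{proof}

\subsection{Lifting}

Put $R=D+r$, $A=\{b_0,\dots,b_{r-1}\}$ and
$$\Delta=\{b_j+rm: 0\le j<r,\ m\ge1\}.$$
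With indices modulo $r$, the integer $b_j+D$ is congruent to $b_{j+1}$ modulo $r$. It equals $b_{j+1}$ for $j<k$ and is larger for $j\ge k$. So $\Delta$ is stable under adding $D$, as well as $r$. Define
$$w(N)=\max\{m\in\bZ:N-mD\in\Delta\},\qquad B=\{N:w(N)=0\}.$$
Then $w(N+D)=w(N)+1$ and $w(N+r)\ge w(N)$. Furthermore
\begin{equation}\label{levels}
\begin{aligned}
w(b_j)&\le-1,&&\text{with equality exactly when } j\ge k;\\
w(b_j+r)&\ge0,&&\text{with equality exactly when } j=0\text{ or }j>k.
\end{aligned}
\end{equation}

The set $B=\Delta\setminus(\Delta+D)$ is a system of residues modulo $D$ and lies in $[0,(k+1)D]$. With $\Delta'=\Delta-r=A\sqcup\Delta$ we have $A\sqcup B=\Delta'\setminus(\Delta'+R)$. So $A\sqcup B$ is a system of residues modulo $R$. If $M\in B$, then neither $M$ nor $M-R$ lies in $A$. Hence $\Phi_0(M)$ and $\Phi_0(M-R)$ are units, by Lemma \ref{expo}(2).

Let $v$ be the $p$-adic valuation.

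\begin{proposition}\label{lift}
There are $q\in p\bZ_p\setminus\{0\}$, $z\in\bZ_p^*$, a polynomial $G\in\bZ_p[x]$ of degree $k$, and a sequence $c_N\in\bQ_p^*$, $N\in\bZ$, with the following properties. The ratios $y_N=c_N/c_{N-r}$ satisfy $y_{N+D}=qy_N$ and $v(y_N)=w(N)v(q)$. With $\Phi(N)=z^N-G(N)$,
\begin{equation}\label{EM}
\sum_{l\in\bZ}q^{l(l-1)/2}\,\Phi(M-Rl)\,c_{M-rl}=0\qquad\text{for all }M\in\bZ.
\end{equation}
\end{proposition}

\begin{proof}
Take as unknowns $q$, $z$, the $k+1$ coefficients of $G$, and $y_M$ for $M\in B$. These are $R$ unknowns. Put $y_N=q^{w(N)}y_{N-w(N)D}$ for all $N$.

Divide (\ref{EM}) by $c_{M-r}$ for $M\in B$, and by $c_M$ for $M\in A$. By the monotonicity of $w$ and (\ref{levels}), we obtain $R$ equations that are power series in $q$, with coefficients in $\bZ[z^{\pm1},y_M^{\pm1}]$ adjoined with the coefficients of $G$. They have the form
\begin{align}
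\Phi(M)y_M+\Phi(M-R)+O(q)&=0\qquad(M\in B),\label{tie}\\
\Phi(b_j)+\frac{\Phi(b_j-R)}{y_{b_j}}+q\,\Phi(b_j+R)\,y_{b_j+r}+O(q^2)&=0,\label{zero}
\end{align}
and the two middle terms of (\ref{zero}) are divisible by $q$. Modulo $p$ they are solved by
$$q=0,\qquad z=\zeta,\qquad G(x)=T(x/D),\qquad y_M=-\Phi_0(M-R)/\Phi_0(M).$$

We compute the Jacobian modulo $p$ at this point. The derivatives of (\ref{tie}) in the $y_M$ form a diagonal matrix of units. The derivatives of (\ref{zero}) in the $y_M$ vanish. So it suffices to differentiate (\ref{zero}) in the other $r$ unknowns.

Up to units, the coefficients of $G$ give the columns $(\alpha_j^i)_j$ for $i\le k$, and $z$ gives the column $(\alpha_jT(\alpha_j))_j$. As $T$ has degree $k$, these columns span the kernel of $\cL$. By (\ref{levels}), the derivative in $q$ is
$$[\,j\ge k\,]\,\frac{\Phi_0(b_j-R)}{y_{b_j+D}}+[\,j=0\text{ or }j>k\,]\,\Phi_0(b_j+R)\,y_{b_j+r}.$$
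Now $\Phi_0(b_j+iD+i'r)$ is congruent to $f_j(i,i')$ at $t=r/D$. Substituting the values of the $y_M$, we see that this derivative is congruent to $\Psi_j(r/D)$. By Lemma \ref{expo}(3) the Jacobian is invertible. Hensel's lemma gives a solution over $\bZ_p$ congruent to the one above.

Suppose $q=0$. Then $z^{b_j}=G(b_j)$ for all $j$. Write $z=\zeta(1+pz_1)$ and $G(x)=T(x/D)+pG_1(x)$. Modulo $p^2$ we get
$$0\equiv-T'(\alpha_j)\frac{b_j-D\alpha_j}D+p\bigl(z_1D\alpha_jT(\alpha_j)-G_1(D\alpha_j)\bigr).$$
Applying $\cL$ contradicts Lemma \ref{expo}(4). So $q\ne0$.

Define $c_N$ by $c_{b_j}=1$ and $c_N=y_Nc_{N-r}$. Then (\ref{EM}) holds for $M\in A\sqcup B$. Choose $s\in\overline\bQ_p$ with $s^r=q$. From $y_{N+D}=qy_N$ we get
\begin{equation}\label{period}
c_{N+D}=\kappa_N\,s^Nc_N,
\end{equation}
where $\kappa_N\neq0$ depends only on $N$ modulo $r$. Replacing $l$ by $l+1$, we find that the left side of (\ref{EM}) for $M+R$ is $\kappa_Ms^M$ times the left side for $M$. So (\ref{EM}) holds for all $M$.
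\end{proof}

\subsection{The curve}

We use Tate's uniformization \cite{Ro}: $E=\overline\bQ_p^{\,*}/q^{\bZ}$ is an elliptic curve, whose rational functions are the $q$-periodic meromorphic functions.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $j\in\bZ/r$ put
$$F_j(x)=\sum_{N\equiv j\ (\mathrm{mod}\ r)}c_Nx^N,\qquad F=(F_0,\dots,F_{r-1}).$$
Since $v(c_N)$ grows quadratically in $|N|$, these series converge for all $x\ne0$. They are linearly independent. By (\ref{period}),
\begin{equation}\label{heis}
F_{j+D}(x)=\kappa_jx^DF_j(sx).
\end{equation}
Iterate this $r$ times. Since $D\equiv1\pmod r$, the ratio $F_j(qx)/F_j(x)$ is independent of $j$. So $F$ defines a nondegenerate morphism $E\to\bP^n$.

\smallskip
\emph{Degeneracy.} Put $\partial=x\,d/dx$ and $\vartheta(Y)=\sum_lq^{l(l-1)/2}Y^l$. Multiply (\ref{EM}) by $x^M$ and sum over each class modulo $r$. This gives
\begin{equation}\label{funct}
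\vartheta(z^{-D}x^r)\,F(zx)=\sum_lq^{l(l-1)/2}x^{rl}\,G(\partial-Dl)F(x).
\end{equation}
The right side is a differential operator of order $k$ applied to $F$. Its leading coefficient is a nonzero multiple of $\vartheta(x^r)$. So for general $x$ the point $F(zx)$ lies in the osculating $k$-space at $F(x)$. The two points are distinct for general $x$. Otherwise (\ref{funct}) would be a linear differential equation of order $k$ with $r>k$ independent solutions.

\smallskip
\emph{Ramification.} We claim that $F,\partial F,\dots,\partial^{k-1}F$ are independent at every $x$. By (\ref{heis}) we may suppose $0\le v(x^r)<v(q)$. For $1\le j\le k$, (\ref{levels}) gives $v(y_Nx^r)>0$ for $N\ge b_j+r$ and $v(y_Nx^r)<0$ for $N\le b_j$, where $N\equiv j\pmod r$. So the term $x^{b_j}$ strictly dominates all other terms of $F_j(x)$. Hence
$$x^{-b_j}\,\partial^iF_j(x)\equiv(jD)^i\qquad(0\le i<k,\ 1\le j\le k)$$
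modulo the maximal ideal. This is a Vandermonde matrix with unit determinant, and the claim follows.

\smallskip
\emph{Genus.} Let $\phi:C\to\bP^n$ be the normalization of $F(E)$. Multiplication of $x$ by an $r$-th root of unity acts on $F$ by a diagonal matrix. By (\ref{heis}), multiplication by $s$ acts projectively by a cyclic monomial matrix. These maps generate a subgroup $(\bZ/r)^2$ of $\mathrm{PGL}_r$, which acts faithfully on $C$. As $r\ge4$, the curve $C$ is not rational. So $C$ has genus one and $E\to C$ is \'etale.

Therefore $\phi$ is $(k-1)$-unramified. Multiplication by $z$ induces a nonzero translation $\sigma$ of $C$ with $\phi(\sigma P)\in O^k_P$. All these properties are algebraic, so an isomorphism of fields $\overline\bQ_p\cong\bC$ gives the required complex curve.
\end{proof}

\end{document}
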